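\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal{DD}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\br}{\mathbf r}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\soc}{\mathrm{so}}
\DeclareMathOperator{\E}{E}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\begin{document}

\title[A short proof of the Macdonald identities over cores]{A short proof of the Macdonald identities over doubled distinct and self-conjugate cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wahiche expressed the Macdonald identities of types $\tilde C$ and $\tilde C^\vee$ as sums of symplectic and odd orthogonal characters indexed by cores, and deduced two $q$-Nekrasov--Okounkov formulas. We give one short proof of all four identities, the last two with corrected product sides. It rests on a quadratic generating function for signed hook lengths. It uses neither induction nor the Littlewood decomposition, and it does not assume the Macdonald identities.
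\end{abstract}

\maketitle

\section{Introduction and notations}

The identity
\[
\sum_{\lambda}T^{|\lambda|}\prod_{s\in\lambda}\Bigl(1-\frac{z}{h_s^2}\Bigr)=\prod_{k\ge1}(1-T^k)^{z-1},
\]
where $\lambda$ runs over all partitions and $h_s$ is the hook length of the box $s$, is due to Nekrasov--Okounkov \cite{NO} and Westbury \cite{We}. Han \cite{Ha} obtained it from the Macdonald identity of type $\tilde A$ \cite{Mac} by interpolating in the rank. Dehaye--Han \cite{HD} reached a $q$-analogue in the same way (see also \cite{INRS}), and P\'etr\'eolle \cite{MP} found counterparts in types $\tilde C$ and $\tilde C^\vee$. Wahiche \cite{W1} then wrote the unspecialized Macdonald identities of these two types as sums over cores and derived $q$-analogues of Nekrasov--Okounkov type. The long version \cite{W2} covers the seven infinite families, and Lecouvey--Wahiche \cite{LW} recast these sums in terms of affine Grassmannian elements. Our purpose is to prove the three main theorems of \cite{W1} from scratch.

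For a partition $\lambda$, we write $\lambda'$ for its conjugate, $\Delta$ for the set of its boxes $(i,i)$, and $d=d_\lambda=|\Delta|$. A box $s=(i,j)$ has hook length $h_s=\lambda_i+\lambda'_j-i-j+1$ and sign $\eps_s$, equal to $1$ if $i\le j$ and to $-1$ if $i>j$. The set $\DD$ of \emph{doubled distinct} partitions is defined by $\lambda_i=\lambda'_i+1$ for $i\le d$, and the set $\SC$ of \emph{self-conjugate} partitions by $\lambda=\lambda'$. A \emph{$g$-core} has no hook length divisible by $g$, and a subscript $(g)$ selects the $g$-cores in a set of partitions.

Let $\omega$ be a $g$-core and $1\le t\le g$. In each residue class modulo $g$, take the largest integer of the form $\omega_i-i+g$ with $i\ge1$. The $t$ largest of these $g$ integers, $v_1>\dots>v_t$, form the \emph{$V_{g,t}$-coding} of $\omega$. Put
\[
\mu_i=v_i+i-g\quad(1\le i\le t),\qquad H_+=\{s\in\omega: h_s<g,\ \eps_s=1\}.
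\]
We denote by $\spc_\mu$ and $\soc_\mu$ the irreducible characters of $\mathrm{Sp}(2t)$ and $\mathrm{SO}(2t+1)$ in the variables $\bx=(x_1,\dots,x_t)$. Finally, $(a_1,\dots,a_n;T)_\infty=\prod_{i=1}^n\prod_{k\ge0}(1-a_iT^k)$ and
\[
K_T(t,\bx)=\prod_{1\le i<j\le t}\bigl(Tx_ix_j,\,Tx_i^{-1}x_j^{-1},\,Tx_ix_j^{-1},\,Tx_i^{-1}x_j;T\bigr)_\infty .
\]

\begin{thm}[{\cite[Theorem 1]{W1}}]\label{thm:C}
For $t\ge1$ and $g=2t+2$,
\[
\sum_{\omega\in\DD_{(g)}}(-1)^{d_\omega+|H_+|}\,T^{|\omega|/2}\,\spc_\mu(\bx)
=(T;T)_\infty^t\,K_T(t,\bx)\prod_{i=1}^t(Tx_i^2,Tx_i^{-2};T)_\infty .
\]
\end{thm}

\begin{thm}[{\cite[Theorem 2]{W1}}]\label{thm:Cv}
For $t\ge1$ and $g=2t$,
\begin{multline*}
\sum_{\omega\in\SC_{(g)}}(-1)^{d_\omega+|H_+|+|H_+\cap\Delta|}\,T^{|\omega|/2}\,\soc_\mu(\bx)\\
=(T^{1/2};T^{1/2})_\infty(T;T)_\infty^{t-1}K_T(t,\bx)\prod_{i=1}^t(T^{1/2}x_i,T^{1/2}x_i^{-1};T^{1/2})_\infty .
\end{multline*}
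\end{thm}

The $q$-Nekrasov--Okounkov formulas share the product
\[
\Xi(q,u)=\prod_{m,k\ge1}\left(\frac{(1-u^{-2}q^{k+1}T^m)(1-u^2q^kT^m)}{(1-q^kT^m)(1-q^{k+1}T^m)}\right)^{\lceil k/2\rceil}.
\]

\begin{thm}[{\cite[Theorem 3]{W1}, corrected}]\label{thm:NO}
For formal variables $T,q$, and for $u$ an indeterminate or a nonzero complex number,
\begin{multline}\label{eq:NODD}
\sum_{\lambda\in\DD}(-u)^{d_\lambda}T^{|\lambda|/2}\prod_{s\in\lambda}\frac{1-u^{-2\eps_s}q^{h_s}}{1-q^{h_s}}\prod_{s\in\Delta}\frac{1+uq^{h_s/2}}{1+u^{-1}q^{h_s/2}}\\
=\Xi(q,u)\prod_{m,k\ge1}\frac{1-uq^{k-1}T^m}{1-u^{-1}q^kT^m},
\end{multline}
\begin{multline}\label{eq:NOSC}
\sum_{\lambda\in\SC}(-1)^{d_\lambda}T^{|\lambda|/2}\prod_{s\in\lambda}\frac{1-u^{-2\eps_s}q^{2h_s}}{1-q^{2h_s}}\prod_{s\in\Delta}\frac{1-uq^{h_s}}{1-u^{-1}q^{h_s}}\\
=\Xi(q^2,u)\,(T^{1/2};T)_\infty\prod_{m,k\ge1}\frac{1-u^{-1}q^{2k-1}T^{m/2}}{1-uq^{2k-1}T^{m/2}}.
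\end{multline}
\end{thm}

These two sums are exactly those of \cite{W1}, but the products printed in the arXiv version of that paper need correcting. At $q=0$ the first sum is $(uT;T)_\infty$, whereas the printed product gives $(-uT,u^2T;T)_\infty$. At $u=1$ the second sum is $(T^{1/2};T)_\infty$, whereas the printed product depends on $q$. The products above are the specializations of those in Theorems \ref{thm:C} and \ref{thm:Cv}, as the method of \cite{W1} requires.

The proof in \cite{W1} takes the Macdonald identities as input and passes to cores through the Littlewood decomposition. It then needs a hook length product formula, proved by induction on the Durfee square, a separate lemma on signs, and a second induction for the specialized characters. Here the product formula is read off from one generating function, and the signs and the specialized characters follow by evaluating it. We need the Macdonald identities only up to a factor independent of $\bx$, which is their easy part. The interpolation that proves Theorem \ref{thm:NO} also shows that this factor is $1$.

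Several ideas are borrowed. The coding of cores by vectors is that of Garvan--Kim--Stanton \cite{GKS}. Product formulas with an arbitrary weight function, and the use of sines as weights, come from \cite{HD}, and Theorem \ref{thm:hook} below is a form of the product formula of \cite{W1,W2}. Generating functions for hook lengths are classical \cite[I.1, Examples 1--2]{Macbook}. Lemma \ref{lem:theta} is the periodicity argument of Macdonald \cite{Mac}, also used in \cite{St,RS}, and interpolation in the rank is the method of \cite{We,Ha,HD}. What we have not seen elsewhere is the proof of Theorem \ref{thm:hook}, including the way its sign is found, and the determination of Macdonald's constant by interpolation.

Section \ref{sec:cores} describes the partitions involved, Section \ref{sec:hooks} computes their hook length products, and Section \ref{sec:proofs} proves the three theorems.

\section{Combinatorial properties of doubled distinct and self-conjugate cores}\label{sec:cores}

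We treat both families at once. Let $\delta=1$ if $\F=\DD$ and $\delta=0$ if $\F=\SC$, and set
\[
\kappa=2\delta-1,\qquad L=\Z+\tfrac{1-\delta}2,\qquad g=2t+2\delta,\qquad \rho_j=j-\tfrac{1-\delta}2\quad(1\le j\le t).
\]
Thus $\rho_1,\dots,\rho_t$ are the elements of $L$ strictly between $0$ and the integer $g/2$. To a partition $\lambda$ we attach the decreasing sequences
\[
z_i=\lambda_i-i+\tfrac{1-\delta}2,\qquad z'_j=\lambda'_j-j+\tfrac{1+\delta}2\qquad(i,j\ge1),
\]
and the sets $Z,Z'\subset L$ of their values. The set $L$ is the disjoint union of $Z$ and $-Z'$, since these are the positions of the vertical and the horizontal steps on the border of $\lambda$ \cite[I, (1.7)]{Macbook}. Moreover, $(i,j)$ is a box if and only if $z_i+z'_j>0$, and this sum is then its hook length. So the hook lengths are the positive differences between an element of $Z$ and an element of $L\setminus Z$. It follows that $\lambda$ is a $g$-core if and only if $Z-g\subset Z$, and that otherwise it has a hook of length exactly $g$.

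\begin{lem}\label{lem:boxes}
The map $\lambda\mapsto A=Z\cap L_{>0}$ is a bijection from $\F$ to the finite subsets of $L_{>0}$, and $Z=A\cup\{-k:k\in L_{>0}\setminus A\}$. The diagonal hook lengths are the numbers $2a$ with $a\in A$. Furthermore,
\begin{equation}\label{eq:boxes}
\sum_{\eps_s=-1}y^{h_s}=\sum_{\substack{k,l\in Z,\ k<l\\ k+l>0}}y^{k+l},
\qquad
\sum_{\eps_s=1}y^{h_s}=\sum_{\eps_s=-1}y^{h_s}+\sum_{a\in A}(y^{2a}+\delta y^a).
\end{equation}
In particular $d=|A|$, $|\lambda|=2\sum_{a\in A}a$ and $\sum_s\eps_s=(1+\delta)d$.
\end{lem}

\begin{proof}
Membership in $\F$ means that $z_i=z'_i$ for $i\le d$. These numbers are positive, while $z_i<0$ and $z'_i\le0$ for $i>d$. Hence $A=\{z_1,\dots,z_d\}$ is the positive part of both $Z$ and $Z'$. It records the Frobenius coordinates of $\lambda$, which gives the bijection. As $Z$ and $-Z'$ are complementary, $Z$ has the stated form and $Z'=Z\cup(L\cap\{0\})$.

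Label the box $(i,j)$ by $(k,l)=(z_i,z'_j)$. Since $\min(i,j)\le d$, the box is below, on or above the diagonal according as $k<l$, $k=l$ or $k>l$. The boxes below the diagonal are thus the pairs $k<l$ in $Z$ with $k+l>0$. The other boxes are their mirror images $(l,k)$, the pairs $(a,a)$ and, if $\delta=1$, the pairs $(a,0)$, where $a\in A$.
\end{proof}

Let $\Lambda=\brho+g\Z^t$, where $\brho=(\rho_1,\dots,\rho_t)$, and put $e(\br)=\frac1{2g}\sum_j(r_j^2-\rho_j^2)$.

\begin{lem}\label{lem:cores}
There is a bijection $\omega\mapsto\br$ from $\F_{(g)}$ to $\Lambda$, sending $\varnothing$ to $\brho$, such that
\begin{equation}\label{eq:ZR}
Z=\{r-\tfrac g2-ng: r\in R,\ n\ge0\},
\end{equation}
where $R$ consists of $\pm r_1,\dots,\pm r_t$ and, if $\delta=1$, of $0$ and $-g/2$. Writing $r_j=\rho_j+gm_j$, we have $d=\sum_j|m_j|$. For every even or odd function $\theta$ without zeros on $L\setminus g\Z$,
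\begin{equation}\label{eq:tel}
\prod_{a\in A}\frac{\theta(a+g/2)}{\theta(a-g/2)}=\prod_{j=1}^t\frac{\theta(r_j)}{\theta(\rho_j)}.
\end{equation}
In particular $|\omega|/2=e(\br)$.
\end{lem}

\begin{proof}
The set $Z$ of a partition is closed under subtraction of $g$ exactly when it has the form \eqref{eq:ZR} for a system $R$ of representatives of $L/g\Z$. By Lemma \ref{lem:boxes}, such a set comes from $\F$ if and only if it omits $0$ and contains exactly one of $k,-k$ for each $k\in L_{>0}$. On the class $g\Z$, which occurs only for $\delta=1$, this says that $-g/2\in R$. On any other class $C$, say that of $r-g/2$ with $r\in R$, it says that
\[
Z\cap(-C)=-(C\setminus Z)=\{-r-\tfrac g2-ng:n\ge0\},
\]
that is, $-r\in R$. An element $r\equiv0$ of $R$ must then be $0$, and the remaining classes are those of the $\pm\rho_j$. This proves the bijection.

The elements of $A$ contributed by $\pm r_j$ are $|r_j|-g/2-ng$ for $0\le n<|m_j|$, and $0,-g/2$ contribute none. Hence $d=\sum|m_j|$, and the left side of \eqref{eq:tel} telescopes to $\prod_j\theta(|r_j|)/\theta(|r_j|-g|m_j|)$. The pair $(|r_j|,|r_j|-g|m_j|)$ equals $\pm(r_j,\rho_j)$, whence \eqref{eq:tel}. The choice $\theta(k)=T^{k^2/2g}$ gives $\sum_{a\in A}a=e(\br)$.
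\end{proof}

Let $\bar r_1<\dots<\bar r_t$ be the numbers $|r_j|$ in increasing order. They are the $t$ largest elements of $R$, so $v_i=\bar r_{t+1-i}+(g+\delta-1)/2$ and
\begin{equation}\label{eq:mu}
\mu_i=\bar r_{t+1-i}-\rho_{t+1-i}.
\end{equation}

\begin{ex}
The partition $\omega=(11,6,4,2,2,1^5)\in\DD_{(6)}$ used in \cite{W1} has $A=\{10,4,1\}$ and $\br=(13,-4)$. Thus $|\omega|/2=(13^2+4^2-5)/12=15$ and $\mu=(11,3)$.
\end{ex}

\section{Hook length products}\label{sec:hooks}

For $\lambda\in\F$, consider the series
\[
z_\lambda(y)=\sum_{k\in Z}y^k,\qquad Q_\lambda(y)=\frac{z_\lambda(y)^2-z_\lambda(y^2)}2=\sum_{k,l\in Z,\ k<l}y^{k+l}.
\]
For $y>1$ they converge to rational functions of $y^{1/2}$, and the substitution $y\mapsto1/y$ is always made in these rational functions.

\begin{lem}\label{lem:gf}
For every $\lambda\in\F$, we have $\sum_{s\in\lambda}y^{-\eps_sh_s}=Q_\lambda(y)-Q_\varnothing(y)$.
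\end{lem}

\begin{proof}
By Lemma \ref{lem:boxes}, $z_\lambda=z_\varnothing+\alpha$, where $z_\varnothing(y)=y^{(1-\delta)/2}/(y-1)$ and $\alpha(y)=\sum_{a\in A}(y^a-y^{-a})$. Therefore
\[
N(y):=Q_\lambda(y)-Q_\varnothing(y)=z_\varnothing(y)\alpha(y)+\tfrac12\bigl(\alpha(y)^2-\alpha(y^2)\bigr)
\]
is a Laurent polynomial in $y$. Now $Q_\varnothing$ contains only negative powers, and $Z$ contains no pair $k,-k$. So $N$ has no constant term, and by \eqref{eq:boxes} its positive powers add up to $\sum_{\eps_s=-1}y^{h_s}$. From $\alpha(1/y)=-\alpha(y)$ and $z_\varnothing(1/y)=-z_\varnothing(y)-\delta$ we get
\[
N(1/y)=N(y)+\alpha(y^2)+\delta\alpha(y).
\]
By \eqref{eq:boxes} again, the positive powers in $N(1/y)$ add up to $\sum_{\eps_s=1}y^{h_s}$.
\end{proof}

For $\br\in\Lambda$, let $\M(\br)$ be the multiset consisting of the numbers $r_j-r_i$ and $r_j+r_i$ for $i<j$ and, if $\delta=1$, of the numbers $r_j$. Its elements lie in $\Z\setminus g\Z$. Put $\Pi_\tau(\br)=\prod_{k\in\M(\br)}\tau(k)$.

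\begin{thm}\label{thm:hook}
Let $\omega\in\F_{(g)}$ correspond to $\br\in\Lambda$. For every odd function $\tau$ on $\Z\setminus g\Z$ with nonzero values in a field,
\begin{equation}\label{eq:hook}
(-1)^{d}\prod_{s\in\omega}\frac{\tau(h_s-\eps_sg)}{\tau(h_s)}=\frac{\Pi_\tau(\br)}{\Pi_\tau(\brho)}.
\end{equation}
\end{thm}

\begin{proof}
Write $\langle k\rangle=y^k+y^{-k}$, $w=y^{g/2}$ and $B(y)=\sum_j\langle r_j\rangle$. Summing the geometric series in \eqref{eq:ZR} gives $z_\omega(y)=B(y)/(w-w^{-1})+\delta/(w-1)$. Hence, up to a term independent of $\omega$,
\[
(y^g-1)Q_\omega(y)=\frac{w^2}{w^2-1}\cdot\frac{B(y)^2}2-\frac{w^2}{w^2+1}\cdot\frac{B(y^2)}2+\frac w{w-1}\cdot\delta B(y).
\]
Each of the three fractions in $w$ satisfies $f(w)+f(1/w)=1$, and $B(1/y)=B(y)$. Adding to the right side its image under $y\mapsto1/y$ therefore leaves
\[
\frac{B(y)^2-B(y^2)}2+\delta B(y)=t+\sum_{k\in\M(\br)}\langle k\rangle .
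\]
We subtract the same expression for $\omega=\varnothing$. By Lemma \ref{lem:gf}, the result is also $(y^g-1)\sum_sy^{-\eps_sh_s}+(y^{-g}-1)\sum_sy^{\eps_sh_s}$. Thus
\begin{equation}\label{eq:multi}
\sum_{s\in\omega}\bigl(\langle h_s-\eps_sg\rangle-\langle h_s\rangle\bigr)=\sum_{k\in\M(\br)}\langle k\rangle-\sum_{k\in\M(\brho)}\langle k\rangle .
\end{equation}

So the multisets $\{h_s-\eps_sg\}\uplus\M(\brho)$ and $\{h_s\}\uplus\M(\br)$ agree up to the signs of their elements. This proves \eqref{eq:hook} up to a sign \emph{that does not depend on $\tau$}. To find it, take $\tau(k)=\sin(\pi k/g)$. Each box contributes $-1$, so the left side is $(-1)^{d+|\omega|}=(-1)^{\delta d}$, because $|\omega|\equiv\sum_s\eps_s=(1+\delta)d\pmod 2$. The right side is
\[
\prod_{i<j}(-1)^{m_j-m_i}(-1)^{m_j+m_i}\prod_j(-1)^{\delta m_j}=(-1)^{\delta d}.
\]
The sign is therefore $+1$.
\end{proof}

The version for arbitrary $\tau$ stated in \cite[Section 3]{W1} is also contained in \eqref{eq:multi}, since $h_s-\eps_sg$ is negative exactly for $s\in H_+$. We shall not need it.

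\section{Proofs of Theorems \ref{thm:C}, \ref{thm:Cv} and \ref{thm:NO}}\label{sec:proofs}

For $\br\in L^t$, set $D_\br(\bx)=\det(x_i^{r_j}-x_i^{-r_j})_{1\le i,j\le t}$. Vandermonde's formula in the variables $x_i+x_i^{-1}$ gives
\begin{equation}\label{eq:weyl}
D_{\brho}(\bx)=\prod_{j}(x_j^{\rho_1}-x_j^{-\rho_1})\prod_{i<j}\bigl((x_jx_i)^{1/2}-(x_jx_i)^{-1/2}\bigr)\bigl((x_j/x_i)^{1/2}-(x_j/x_i)^{-1/2}\bigr).
\end{equation}
Let $S_t(\bx)$ and $P_t(\bx)$ be the sum and the product in Theorem \ref{thm:C} if $\delta=1$, and in Theorem \ref{thm:Cv} if $\delta=0$.

\begin{lem}\label{lem:sum}
We have $S_t(\bx)=\sum_{\br\in\Lambda}T^{e(\br)}D_\br(\bx)/D_{\brho}(\bx)$, term by term.
\end{lem}

\begin{proof}
By \eqref{eq:mu} and Weyl's character formula, $D_{\bar\br}/D_{\brho}$ is $\spc_\mu$ if $\delta=1$ and $\soc_\mu$ if $\delta=0$. Sorting the columns shows that $D_\br/D_{\bar\br}$ is the sign of $\prod_jr_j\prod_{i<j}(r_j^2-r_i^2)$. Theorem \ref{thm:hook} with $\tau(k)=k$ shows that $\prod_jr_j^{\delta}\prod_{i<j}(r_j^2-r_i^2)$ has sign $(-1)^{d+|H_+|}$. If $\delta=0$, then \eqref{eq:tel} with $\theta(k)=k$ shows that $\prod_jr_j$ has sign $(-1)^{|H_+\cap\Delta|}$. Finally, $e(\br)=|\omega|/2$ by Lemma \ref{lem:cores}.
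\end{proof}

\begin{lem}\label{lem:theta}
There is a power series $c_t$ in $T^{1/2}$, independent of $\bx$, such that $P_t(\bx)=c_t\,S_t(\bx)$.
\end{lem}

\begin{proof}
Fix $0<T<1$. The function $\vartheta(x;p)=(x^{1/2}-x^{-1/2})(px,p/x;p)_\infty$ satisfies $\vartheta(px;p)=-p^{-1/2}x^{-1}\vartheta(x;p)$. By \eqref{eq:weyl}, $F=D_{\brho}P_t$ is, up to a factor independent of $\bx$,
\[
\prod_{i<j}\vartheta(x_jx_i;T)\,\vartheta(x_j/x_i;T)\quad\text{times}\quad
\prod_j\vartheta(x_j^2;T)\ \ (\delta=1)\quad\text{or}\quad\prod_j\vartheta(x_j;T^{1/2})\ \ (\delta=0).
\]
Under $x_t\mapsto Tx_t$, each pair $(i,t)$ contributes the factor $T^{-1}x_t^{-2}$, and the last product contributes $(T^{-1}x_t^{-2})^{1+\delta}$. So $F$ is multiplied by $T^{-g/2}x_t^{-g}$. In the Laurent expansion $F=\sum_{\br\in L^t}b(\br)T^{e(\br)}\bx^\br$, this says that $b$ has period $g$ in $r_t$. Also, $F$ is alternating under permutations and inversions of the $x_i$. Hence $b$ is alternating under signed permutations and has period $g$ in every coordinate.

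It follows that $b(\br)=0$ if $r_i\equiv-r_i$, or $r_i\equiv\pm r_j$ with $i\ne j$, modulo $g$. Every other $\br\in L^t$ is in a unique way a signed permutation of an element of $\Lambda$, and $b$ is constant on $\Lambda$. Thus $F=b(\brho)\sum_{\br\in\Lambda}T^{e(\br)}D_\br$, and Lemma \ref{lem:sum} gives the claim with $c_t=b(\brho)$, the coefficient of $\bx^{\brho}$ in $F$. Both sides are convergent power series in $T^{1/2}$, so the identity also holds formally.
\end{proof}

Now let $S(q,u)$ and $P(q,u)$ be the left and right sides of \eqref{eq:NODD} if $\delta=1$, and those of \eqref{eq:NOSC} with $q$ replaced by $q^{1/2}$ if $\delta=0$. Write $q^{\brho}=(q^{\rho_1},\dots,q^{\rho_t})$.

\begin{lem}\label{lem:spec}
As series in $T^{1/2}$, both $S(q,u)$ and $P(q,u)$ have constant term $1$ and coefficients in $\mathcal R[u^{\pm1}]$, where $\mathcal R=\mathbb Q[q^{\pm1/2},(1-q^n)^{-1}:n\ge1]$. They satisfy $S(q,1)=P(q,1)$ and, for every $t\ge1$,
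\[
S(q,q^{g/2})=S_t(q^{\brho}),\qquad P(q,q^{g/2})=P_t(q^{\brho}).
\]
\end{lem}

\begin{proof}
\emph{The sum.} We have $S(q,u)=\sum_{\lambda\in\F}T^{|\lambda|/2}W_\lambda$, where
\[
W_\lambda=(-u^\delta)^d\prod_{s\in\lambda}\frac{1-u^{-2\eps_s}q^{h_s}}{1-q^{h_s}}\prod_{a\in A}\frac{1+\kappa uq^a}{1+\kappa u^{-1}q^a}.
\]
For a diagonal box with $h_s=2a$, the factor $1-u^{-2}q^{2a}$ absorbs the denominator $1+\kappa u^{-1}q^a$ and leaves $1-\kappa u^{-1}q^a$. So $W_\lambda\in\mathcal R[u^{\pm1}]$. At $u=1$ we get $W_\lambda=(-1)^d$, whence $S(q,1)=\prod_{a\in L_{>0}}(1-T^a)$ by Lemma \ref{lem:boxes}.

Let $u=q^{g/2}$. If $\lambda$ is not a $g$-core, it has a box with $h_s=g$, and by \eqref{eq:boxes} it has one with $\eps_s=1$. If this box is off the diagonal, its factor $1-u^{-2}q^g$ vanishes. If it is on the diagonal, then $g/2\in L$, so $\kappa=1$ and its factor $1-\kappa u^{-1}q^{g/2}$ vanishes. In both cases $W_\lambda=0$.

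If $\lambda$ is a $g$-core with vector $\br$, take $\tau(k)=q^{k/2}-q^{-k/2}$ and $\theta(k)=q^{k/2}+\kappa q^{-k/2}$. Transposing the determinant and using \eqref{eq:weyl}, we find $D_\br(q^{\brho})=D_{\brho}(q^\br)=\Pi_\tau(\br)\prod_j\theta(r_j)$. By \eqref{eq:hook} and \eqref{eq:tel},
\[
\frac{D_\br(q^{\brho})}{D_{\brho}(q^{\brho})}
=(-1)^d\prod_{s\in\lambda}u^{\eps_s}\frac{1-u^{-2\eps_s}q^{h_s}}{1-q^{h_s}}\prod_{a\in A}u^{-1}\frac{1+\kappa uq^a}{1+\kappa u^{-1}q^a}=W_\lambda,
\]
since $\sum_s\eps_s=(1+\delta)d$. Lemma \ref{lem:sum} now gives $S(q,q^{g/2})=S_t(q^{\brho})$.

\emph{The product.} Let $f^{[n]}$ be obtained from $f$ by raising all variables to the $n$th power, and put $\E(f)=\exp\bigl(-\sum_{n\ge1}f^{[n]}/n\bigr)$. The map $\E$ turns sums into products and a monomial $X$ into $1-X$. With $V=\sum_i(x_i+x_i^{-1})$, we therefore have
\begin{equation}\label{eq:PE}
P_t=\E\left(\frac T{1-T}\cdot\frac{V^2+\kappa V^{[2]}}2+(1-\delta)\Bigl(\frac{T^{1/2}\,V}{1-T^{1/2}}+\frac{T^{1/2}}{1-T}\Bigr)\right).
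\end{equation}
At $\bx=q^{\brho}$, the sum $V$ is the value at $u=q^{g/2}$ of
\[
V(q,u)=\frac{qu^{-1}-u}{1-q}-1\quad(\delta=1),\qquad V(q,u)=\frac{q^{1/2}(u^{-1}-u)}{1-q}\quad(\delta=0).
\]
Expanding the square gives, in both cases,
\[
\frac{V(q,u)^2+\kappa V(q^2,u^2)}2=G+\delta\,\frac{u-qu^{-1}}{1-q},\qquad G=\frac{q^2u^{-2}+qu^2-q-q^2}{(1-q)(1-q^2)}.
\]
Since $1/((1-q)(1-q^2))=\sum_{k\ge1}\lceil k/2\rceil q^{k-1}$, we have $\E(TG/(1-T))=\Xi(q,u)$. Hence the right side of \eqref{eq:PE} with $V=V(q,u)$ is exactly $P(q,u)$. This shows that $P(q,u)$ has coefficients in $\mathcal R[u^{\pm1}]$ and that $P(q,q^{g/2})=P_t(q^{\brho})$. At $u=1$ we have $G=0$, and $P(q,1)=\prod_{a\in L_{>0}}(1-T^a)=S(q,1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:C}, \ref{thm:Cv} and \ref{thm:NO}]
Fix $n\ge0$. By Lemma \ref{lem:spec}, the coefficient of $T^{n/2}$ in $P(q,u)/S(q,u)-1$ is a Laurent polynomial $f(q,u)=\sum_kf_k(q)u^k$ with $f_k\in\mathcal R$, and $f(q,1)=0$. By Lemmas \ref{lem:theta} and \ref{lem:spec}, $f(q,q^{g/2})$ is the coefficient $\gamma_t$ of $T^{n/2}$ in $c_t-1$, which does not depend on $q$. Taking $q^{1/2}=2$ and $q^{1/2}=3$, we obtain
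\[
\gamma_t=\sum_kf_k(4)\,4^{k(t+\delta)}=\sum_kf_k(9)\,9^{k(t+\delta)}\qquad\text{for all }t\ge1.
\]
Geometric sequences with distinct ratios are linearly independent, so $f_k(4)=0$ for $k\ne0$. Hence $\gamma_t=f_0(4)=f(4,1)=0$. As $n$ is arbitrary, $c_t=1$ for all $t$, which proves Theorems \ref{thm:C} and \ref{thm:Cv}.

The Laurent polynomial $f(q,u)$ now vanishes at the infinitely many points $u=q^{t+\delta}$, so it is zero. Thus $P(q,u)=S(q,u)$, which is Theorem \ref{thm:NO}.
\end{proof}

\end{document}
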